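# Unitary Mixmaster quantum cosmology through the maximal slice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal slice quantization of the vacuum Bianchi type IX model, proposed by Major and Smolin, is completed to a unitary quantum theory of the whole history. Time is measured by the scale invariant mean curvature, and the Hamiltonian is then a power of the volume. The propagator is constructed without approximation. It is given by a convergent sum over histories and has the Einstein equations as its classical limit. Every state passes through the maximal slice, where its expected volume is greatest, and collapses on both sides of it. The conjectured discreteness of the maximal volume is also proved.

## 1. Introduction

Major and Smolin proposed that a closed cosmology be quantized on its maximal slice, where the physical observables can be written down, and that a sum over histories then carry these observables to other slices [1]. For Bianchi type IX they gave a Hilbert space and a volume operator, and conjectured that its spectrum is discrete. Their propagator, however, is formal. As they point out, it rests on the assumption that a coupled system of operator equations has Hermitian solutions, so unitarity is an input.

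The difficulty is that the region of anisotropy space open to the universe changes from slice to slice. On the maximal slice it has finite area and three infinite channels. It is not evident that a state given on another slice ever arrives there. Even the classical version of this statement is a nontrivial theorem, the recollapse theorem of Lin and Wald [3]. Our main goal is to prove the quantum version. We construct the evolution and show that it maps the Hilbert space of [1] unitarily onto the Hilbert space of every other slice. This requires a change of clock, but leaves the theory on the maximal slice as it was.

The model has been quantized in many ways. In Misner's volume time [2] the Hamiltonian is the square root of an operator which is not positive at large volume. Marolf obtained a physical Hilbert space and recollapse from the Wheeler–DeWitt constraint, within a WKB approximation [4]. Bergeron, Czuchry, Gazeau and Małkiewicz proved that the anisotropy Hamiltonian at fixed volume has discrete spectrum [5], and studied the dynamics by approximations borrowed from molecular physics [6]. Other treatments add matter to serve as a clock [7, 8]. We know of no earlier proof of unitary evolution through recollapse for the vacuum model with its exact potential.

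Section 2 introduces the clock, and Section 3 the quantum theory on each slice. Section 4 evolves states away from the maximal slice. Section 5, which contains the main result, shows that every state is obtained in this way. The sum over histories and the classical limit follow in Sections 6 and 7.

We set $G=c=1$ and normalize the action as in [1].

## 2. The classical theory in scale invariant time

In Misner's variables the volume is $V=e^{3\alpha}$, the anisotropy is $\beta=(\beta^+,\beta^-)$, and

$$
I=\int p\cdot d\beta+p_\alpha\,d\alpha-\mathcal C\,ds,\qquad 
\mathcal C=\tfrac12\left(-p_\alpha^2+p^2+e^{4\alpha}U(\beta)\right)=0. \tag{1}
$$

Let $A_{1,2}=e^{2\beta^+\pm2\sqrt3\beta^-}$ and $A_3=e^{-4\beta^+}$. Thus $A_i=e^{4e_i\cdot\beta}$, for unit vectors $e_i$ at angles of $120^\circ$, and $A_1A_2A_3=1$. The potential and two auxiliary functions are

$$
U=\tfrac13\sum_i(A_i^2-2A_i^{-1}),\qquad Z=\tfrac13\sum_i(A_i^2+A_i^{-1}),\qquad \sigma=\tfrac23\sum_iA_i .
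$$

One has $U\ge-1$, $Z\ge2$ and $\sigma\ge2$. Direct differentiation gives

$$
\Delta U=32(Z+U)\ge16Z,\qquad |\nabla U|^2=64(UZ+\sigma). \tag{2}
$$

For the second identity, write $\nabla U=\frac83\sum f_ie_i$ with $f_i=A_i^2+A_i^{-1}$, and use $|\sum f_ie_i|^2=\frac32\sum f_i^2-\frac12(\sum f_i)^2$. In particular $U$ is subharmonic, and its level sets with $U\ge0$ are smooth.

The clock used in [1] is $p_\alpha$. Its rate, $\dot p_\alpha=-2e^{4\alpha}U$, changes sign with $U$, so it cannot label a whole history. We use instead

$$
T=e^{-2\alpha}p_\alpha,\qquad \dot T=2e^{-2\alpha}p^2 , \tag{3}
$$

where the constraint has been used in the second equation. The momentum $p$ cannot vanish on an interval, since this would require $U\ge0$ and $\nabla U=0$. Hence $T$ increases strictly. The maximal slice is $T=0$, and expansion corresponds to $T<0$.

Up to a constant, $T$ is the mean curvature times $V^{1/3}$. Its monotonicity is well known in other forms. The cube of $T$ is proportional to the reduced Hamiltonian of Fischer and Moncrief [9], and $T^{-3}$ to the product $N_1N_2N_3$ of Wainwright and Hsu [10].

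What makes $T$ useful as a clock is that the constraint can be solved explicitly. With $w=w_T=T^2-U$, it reads $V^{4/3}=p^2/w$. Since $p_\alpha d\alpha=T\,d(e^{2\alpha}/2)$, the action becomes, up to a boundary term,

$$
I=\int p\cdot d\beta-h\,dT,\qquad h=\tfrac12V^{2/3}=\frac{|p|}{2\sqrt{w}} . \tag{4}
$$

Wherever $p\neq0$, the Mixmaster universe therefore moves like a light ray in the time dependent metric $w\,\delta_{ij}$, on the region

$$
R_T=\{\beta:\ U(\beta)<T^2\}.
$$

These regions grow with $|T|$. They are unbounded but have finite area [4, 5]. The region $R_0$ is the configuration space of [1].

## 3. Canonical quantum theory on a slice

We regard $\mathcal H_T=L^2(R_T,d^2\beta)$ as a subspace of $L^2(\mathbb R^2)$, with projection $\Pi_T$. For a state $\psi\in\mathcal H_T$ we always write

$$
\psi=w^{1/2}\phi=w^{3/2}\chi ,
$$

and we define

$$
q_T[\psi]=\int_{R_T}|\nabla\phi|^2,\qquad \phi\in H^1_0(R_T). \tag{5}
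$$

Because $R_T$ has finite area, the Poincaré inequality holds and $H^1_0(R_T)$ embeds compactly in $L^2$. Also $0<w\le1+T^2$. So $q_T$ is a closed form with core $C_c^\infty(R_T)$, and its domain embeds compactly in $\mathcal H_T$.

The associated self-adjoint operator is $L_T=-w^{-1/2}\Delta w^{-1/2}$. This is the Dirichlet Laplace–Beltrami operator of $w\,\delta_{ij}$, acting on half-densities. The volume and the Hamiltonian are

$$
\hat V_T=(\hbar^2L_T)^{3/4},\qquad \hat h=\hbar H_T,\qquad H_T=\tfrac12L_T^{1/2}.
$$

At $T=0$ the Hilbert space, ordering and boundary condition are those of [1].

**Theorem 1.** *Each $\hat V_T$ has discrete spectrum with finite multiplicities. As $v\to\infty$, the number of eigenvalues below $v$ is asymptotic to $v^{4/3}(4\pi\hbar^2)^{-1}\int_{R_T}w$. On the maximal slice this equals*

$$
\frac{\sqrt3\,\pi}{16\,\Gamma(1/3)^3}\,\frac{v^{4/3}}{\hbar^2}.
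$$

*Proof.* Discreteness follows from the compact embedding. The number of eigenvalues of $L_T$ below $\lambda$ is the number of negative eigenvalues of the Dirichlet operator $-\Delta-\lambda w$. Restriction to disjoint small squares in $R_T$ gives the asymptotic lower bound $(\lambda/4\pi)\int w$.

For the upper bound take a finite smooth partition $\sum j_k^2=1$ with bounded gradients. Let one function be supported outside a large disc, and the others in small sets whose overlaps have small total area. Let $\Omega_k$ be the part of $R_T$ in a small neighborhood of $\operatorname{supp}j_k$. The identity

$$
\int|\nabla\phi|^2=\sum_k\int\left(|\nabla(j_k\phi)|^2-|\nabla j_k|^2|\phi|^2\right)
$$

bounds the count by the sum over $k$ of the number of Dirichlet eigenvalues of $\Omega_k$ below $\lambda\sup_{\Omega_k}w+C$. Weyl's law holds on every open set of finite area [12]. Refining the partition and enlarging the disc gives the matching bound.

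By Heron's formula, $R_0$ is the set on which the $\sqrt{A_i}$ are the sides of a triangle. (It is thus the amoeba of a line, whose area is known [13].) If the angles are $\vartheta_i$, the law of sines gives

$$
-3U=\prod_i(2\sin\vartheta_i)^{2/3},\qquad d^2\beta=\frac{d\vartheta_1d\vartheta_2}{6\sqrt3}.
$$

So $R_0$ has area $\pi^2/(12\sqrt3)$. Uniformly distributed angles arise from three independent uniform points $z_i$ on the unit circle, and then the $2\sin\vartheta_i$ are their mutual distances. By Dyson's integral [14], the mean of $\prod_{i<j}|z_i-z_j|^\gamma$ is $\Gamma(1+3\gamma/2)/\Gamma(1+\gamma/2)^3$. Taking $\gamma=2/3$ yields $\int_{R_0}w=\sqrt3\pi^2/(4\Gamma(1/3)^3)$. ∎

The dynamics depends on a comparison of different slices. Set

$$
n=T^2Z+\sigma=wZ+\tfrac1{64}|\nabla U|^2\ \ge2, \tag{6}
$$

where the second form follows from Eq. (2). For positive $g$ and compactly supported $\phi$,

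$$
\int|\nabla\phi|^2=\int g^2|\nabla(\phi/g)|^2-\frac{\Delta g}{g}|\phi|^2 .
$$

The choice $g=w$ gives

$$
q_T[\psi]=\int w^2|\nabla\chi|^2+w\,\Delta U\,|\chi|^2 . \tag{7}
$$

The choice $g=w^{1/2}$ gives $q_T[\psi]\ge\int(\frac14|\nabla U|^2+\frac12w\Delta U)\,w^{-2}|\phi|^2$. By Eqs. (2) and (6) the bracket is at least $8n\ge16$. We obtain the Hardy inequalities

$$
\Big\|\frac{|\nabla U|}{2w}\phi\Big\|^2\le q_T[\psi],\qquad 
\|w^{-1}\phi\|^2=\|w^{-3/2}\psi\|^2\le\tfrac1{16}\,q_T[\psi]. \tag{8}
$$

In particular $L_T\ge\lambda_T:=16(1+T^2)^{-3}$.

We shall often use the Heinz inequality [15]. It states that if $A,A'\ge0$ are self-adjoint and a contraction $J$ satisfies $\|A'Ju\|\le c\|Au\|$ on $D(A)$, then $\|A'^{\,\theta}Ju\|\le c^\theta\|A^\theta u\|$ for $0\le\theta\le1$.

For $\mu\geq0$, let $G_T(\mu)=(L_T+\mu)^{-1}\Pi_T$. This is a compact operator on $L^2(\mathbb R^2)$.

**Lemma.** *Let $0\le S\le T$ and $\epsilon=T^2-S^2$. Then $D(q_S)\subset D(q_T)$, and on $D(q_S)$*

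$$
q_T\le\Big(\frac{1+S^2}{1+T^2}\Big)^{1/2}q_S . \tag{9}
$$

*Moreover, if $\psi=G_T(\mu)u$ and $\delta=\min\{\|\psi\|,\ \epsilon\|L_T^{1/3}\psi\|\}$, then*

$$
0\le\langle u,(G_T(\mu)-G_S(\mu))u\rangle\le2\delta\,\|L_T\psi\|+\mu\delta^2 . \tag{10}
$$

*Proof.* Fix $\psi\in C_c^\infty(R_S)$ and differentiate Eq. (7) with respect to $T^2$. At fixed $\psi$ the derivative of $\chi$ is $-3\chi/(2w)$, so

$$
\frac{dq_T[\psi]}{d(T^2)}=\int-w|\nabla\chi|^2-2\Delta U|\chi|^2+\tfrac32\nabla w\cdot\nabla|\chi|^2
=-\int w|\nabla\chi|^2+\tfrac12\Delta U|\chi|^2 .
$$

Since $\Delta U>0$ and $w\le1+T^2$, this is at most $-q_T[\psi]/(2(1+T^2))$. Integration and closure give Eq. (9).

There is an opposite comparison in which $\chi$ is held fixed. For $\psi\in C_c^\infty(R_T)$ put $f=\max(1-\epsilon/w_T,0)$ and $\psi'=f^{3/2}\psi$. Then $\psi'=w_S^{3/2}\chi$ on $R_S$. The function $w_S\chi$ lies in $H_0^1(R_S)$, and Eq. (7) applies to it because the boundary term contains a factor $w_S$. Therefore $q_S[\psi']\le q_T[\psi]$. By closure this holds for all $\psi\in D(q_T)$.

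Now use the variational formula

$$
\langle u,G_S(\mu)u\rangle=\max_{\eta\in D(q_S)}\left(2\operatorname{Re}\langle u,\eta\rangle-q_S[\eta]-\mu\|\eta\|^2\right).
$$

With Eq. (9) it gives the first inequality in Eq. (10). For the second, take $\psi=G_T(\mu)u$ and $\eta=\psi'$. Since $\Pi_Tu=(L_T+\mu)\psi$, we find

$$
\langle u,(G_T-G_S)u\rangle\le2\operatorname{Re}\langle L_T\psi,\psi-\psi'\rangle+\mu\|\psi-\psi'\|^2 .
$$

Finally, $0\le1-f^{3/2}\le\min\{1,3\epsilon/(2w_T)\}$. Eq. (8) and the Heinz inequality give $\|\psi/w_T\|\le4^{-2/3}\|L_T^{1/3}\psi\|$. Hence $\|\psi-\psi'\|\le\delta$. ∎

The right side of Eq. (10) is at most $3\epsilon\|u\|\,\|L_T^{1/3}\psi\|$. Consequently

$$
\|G_T(\mu)-G_S(\mu)\|\le3\epsilon\,(\lambda_T+\mu)^{-2/3}. \tag{11}
$$

It follows that the bounded operator

$$
J_T=H_T^{-1}\Pi_T=\frac2\pi\int_0^\infty\mu^{-1/2}G_T(\mu)\,d\mu
$$

is locally Lipschitz in $T$ in operator norm.

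## 4. Evolution off the maximal slice

By a *solution* we mean a locally Lipschitz curve in $L^2(\mathbb R^2)$, with $\psi(T)\in\mathcal H_T$, such that for almost every $T$

$$
\psi(T)\in D(H_T),\qquad i\,\partial_T\psi=H_T\psi . \tag{12}
$$

The inner product of two solutions is constant. A solution is therefore determined by its value at one time.

For a partition $\mathcal P$ of $[S,T]$, with $0\le S=t_0<\dots<t_N=T$ and mesh $|\mathcal P|$, define

$$
\psi_{\mathcal P}(S)=u\in\mathcal H_S,\qquad \psi_{\mathcal P}(t)=e^{-i(t-t_j)H_{t_j}}\psi_{\mathcal P}(t_j)\quad(t_j\le t\le t_{j+1}). \tag{13}
$$

This is well defined and preserves the norm, because the spaces $\mathcal H_t$ increase.

**Theorem 2.** *For $0\le S\le T$ there are isometries $W(T,S):\mathcal H_S\to\mathcal H_T$, obeying the composition law, such that $\psi_{\mathcal P}(T)\to W(T,S)u$ as $|\mathcal P|\to0$. If $u\in D(H_S)$, then $W(\cdot,S)u$ is the solution with initial value $u$, and*

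$$
\|\psi_{\mathcal P}(T)-W(T,S)u\|\le C_T\,|\mathcal P|^{1/2}\,\|H_Su\| . \tag{14}
$$

*For $0\le\theta\le1$ and $u\in D(L_S^{\theta/2})$,*

$$
\|L_T^{\theta/2}W(T,S)u\|^2\le\Big(\frac{1+S^2}{1+T^2}\Big)^{\theta/2}\|L_S^{\theta/2}u\|^2 . \tag{15}
$$

*Proof.* Each step in Eq. (13) commutes with $L_{t_j}$. At each node, Eq. (9) and the Heinz inequality apply to the inclusion $\mathcal H_{t_j}\subset\mathcal H_{t_{j+1}}$. Thus $\psi_{\mathcal P}$ satisfies Eq. (15) at every node.

Let $u\in D(H_S)$ and $y=i\partial_t\psi_{\mathcal P}$. Then $\|y\|\le\|H_Su\|$, and $\psi_{\mathcal P}=Jy$ with $J=J_{t_j}$ on the $j$th interval. Denote the same objects for a second partition by primes. As $J$ is self-adjoint,

$$
\frac d{dt}\|\psi_{\mathcal P}-\psi_{\mathcal P'}\|^2
=2\operatorname{Im}\langle(J-J')y',\,y-y'\rangle
\le C_T\big(|\mathcal P|+|\mathcal P'|\big)\|H_Su\|^2 .
$$

So $\psi_{\mathcal P}$ converges uniformly to a Lipschitz curve $\psi$, with the error (14).

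The derivatives $y$ converge weakly in $L^2([S,T]\times\mathbb R^2)$ to $i\partial_t\psi$. Each $y(t)$ is supported in $R_t$, so the same is true of the limit for almost every $t$. The equation $\psi_{\mathcal P}=Jy$ passes to the limit as $\psi=J_t\,i\partial_t\psi$. This is Eq. (12).

The isometry and the convergence extend to $\mathcal H_S$ by density. Eq. (15) passes to the limit by lower semicontinuity, and the composition law follows from uniqueness. ∎

The operator $H_T$ is real and even in $T$. Hence $\psi(T)\mapsto\overline{\psi(-T)}$ maps solutions to solutions, and Theorem 2 has a mirror image for negative times.

Taking $\theta=3/4$ in Eq. (15) gives

$$
\langle\hat V\rangle_T\le\Big(\frac{1+S^2}{1+T^2}\Big)^{3/8}\langle\hat V\rangle_S\qquad\text{for $S$ between $0$ and $T$}. \tag{16}
$$

The slice $T=0$ is thus maximal in the quantum theory as well. By Markov's inequality and density, for every state in $\mathcal H_0$ and every $v>0$ the probability that the volume exceeds $v$ tends to zero as $T\to\pm\infty$. The singularity is not avoided, in line with the expectation of Gotay and Demaret for clocks that place it at infinite time [16].

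## 5. Return to the maximal slice

An isometry into a larger space need not be onto. On the expanding side, a state orthogonal to the range of $W(T,0)$ would describe a universe that never reaches its maximal slice. We now show that there is no such state.

**Theorem 3.** *For every real $T$, the map $W(T,0):\mathcal H_0\to\mathcal H_T$ is unitary. Hence $W(T,S)=W(T,0)W(S,0)^{-1}$ defines a unitary propagator for all real $S$ and $T$. Every solution of Eq. (12), on any interval, has the form $W(T,0)u$ for a unique $u\in\mathcal H_0$.*

The last sentence follows from the first, because a solution has constant inner product with $W(T,0)u'$ for every $u'\in D(H_0)$. By the reflection symmetry it is enough to prove that $W(T_1,0)$ is onto for a fixed $T_1>0$. In this section $0<T\le T_1$, and constants $C$ depend only on $T_1$.

The proof has two parts. We first evolve toward the maximal slice with a bound that diverges as $T\to0$. We then show that this divergence is too slow for any probability to escape.

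### A. Evolution in comoving coordinates

We claim that for $0<S\le T_1$ the map $W(T_1,S)$ is onto, and that for $u\in D(L_{T_1}^{1/4})$

$$
\|L_S^{1/4}W(T_1,S)^{-1}u\|^2\le C\,S^{-7/3}\,\|L_{T_1}^{1/4}u\|^2 . \tag{17}
$$

Pulling a moving region back to a fixed one, so as to obtain a constant form domain, is a standard device [17]. Here the metric degenerates at the boundary, the region is unbounded, and the exponent in Eq. (17) matters. We therefore give the details.

Define

$$
Y=\frac{\nabla U}{32n},\qquad \ell=\frac Zn .
$$

Eq. (6) gives, on $R_T$,

$$
T^2\ell\le1,\quad w\ell\le1,\quad |Y|\le\frac1{4\sqrt n},\quad w|Y|^2=\frac{w(n-wZ)}{16n^2}\le\frac1{64Z}, \tag{18}
$$

together with

$$
(\partial_T+TY\cdot\nabla)w=2T\ell w,\qquad \partial_T(TY)=(1-2T^2\ell)Y. \tag{19}
$$

The functions $Z$ and $n$ are positive combinations of finitely many exponentials. Their $\beta$ derivatives are therefore bounded by constant multiples of themselves, and those of $U$ by multiples of $Z$. Hence

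$$
|Y|+|\nabla Y|+|\nabla^2Y|+|\nabla\ell|\le C\ell .
$$

We need one bound with an explicit constant. The Hessian of $U$ is $\frac13\sum(64A_i^2-32A_i^{-1})\,e_i\otimes e_i$. It is bounded above by

$$
\tfrac{64}3\sum A_i^2=\tfrac{64}3(2Z+U)\le\tfrac{64}3(2Z+T^2).
$$

The remaining term in $\nabla Y$ has size $|\nabla U||\nabla n|/(32n^2)\le C$. Thus

$$
\text{the symmetric part of }\nabla Y\text{ is at most }\tfrac43\ell+C. \tag{20}
$$

By Eq. (18), the set of $(T,\beta)$ on which $Tw^{1/2}|Y|\ge1/16$ is a compact subset of $\{T>1/2,\ w>0\}$. Choose $\zeta\in C_c^\infty(\{T>1/2,\ w>0\})$, with $0\le\zeta\le1$, equal to one on that set. Put

$$
X=(1-\zeta)\,TY,\qquad D=\partial_T+X\cdot\nabla .
$$

Then $w^{1/2}|X|\le\min\{1/16,T/8\}$. The cutoff changes all quantities below only by smooth terms supported in $\operatorname{supp}\zeta$, and these are absorbed in the constants.

The field $X$ is bounded. By Eq. (19), $D\ln w$ is bounded when $T$ stays away from zero. So the flow of $X$ maps $R_{T_1}$ diffeomorphically onto $R_T$. Let $F_T:\mathcal H_{T_1}\to\mathcal H_T$ be the unitary transport of half-densities along this flow. For $\eta\in C_c^\infty(R_{T_1})$ the function $\psi=F_T\eta$ obeys

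$$
i\partial_T\psi=B[X]\psi,\qquad B[\Xi]:=-i\left(\Xi\cdot\nabla+\tfrac12\operatorname{div}\Xi\right).
$$

For this $\psi$ we have $D\phi=-\frac12m\phi$, where $m=\operatorname{div}X+D\ln w$. Differentiating Eq. (5) along the flow gives

$$
\frac d{dT}q_T[F_T\eta]=-\int(D\ln w)|\nabla\phi|^2+2\operatorname{Re}\,\partial_jX^k\,\partial_j\bar\phi\,\partial_k\phi+\operatorname{Re}\,\bar\phi\,\nabla m\cdot\nabla\phi .
$$

Since $|\nabla m|\le C\ell\le C/w$, Eq. (8) bounds the last term by $Cq_T$. The first two terms are controlled by Eqs. (19) and (20), together with $T\ell\le1/T$. As $2+2\cdot\frac43=\frac{14}3$, we get

$$
-\Big(\frac{14}{3T}+C\Big)q_T[F_T\eta]\le\frac d{dT}q_T[F_T\eta]\le\frac CT\,q_T[F_T\eta]. \tag{21}
$$

Integrate this between two times and apply the Heinz inequality. The forms $a_T[\eta]=\|H_T^{1/2}F_T\eta\|^2$ then have the common domain $\mathcal V=D(L_{T_1}^{1/4})$. They are locally Lipschitz in $T$, and almost everywhere

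$$
-\partial_Ta_T\le\Big(\frac7{3T}+C\Big)a_T . \tag{22}
$$

Next we bound the transport term. For a vector field $\Xi$,

$$
\Xi\cdot\nabla\psi=w^{1/2}\,\Xi\cdot\Big(\nabla\phi-\frac{\nabla U}{2w}\phi\Big).
$$

Eq. (8) therefore gives

$$
\|B[\Xi]\psi\|\le4\sup\big(w^{1/2}|\Xi|\big)\,\|H_T\psi\|+\tfrac12\|(\operatorname{div}\Xi)\psi\|,\qquad \|\ell\psi\|\le C\|H_T\psi\|.
$$

We have $|\operatorname{div}X|\le CT\ell$. By Eq. (19) we also have $w^{1/2}|\partial_TX|\le C$ and $|\operatorname{div}\partial_TX|\le C\ell$. Thus

$$
\|B[X]\psi\|\le CT\|H_T\psi\|,\qquad \|B[\partial_TX]\psi\|\le C\|H_T\psi\| .
$$

In addition, $\|B[X]\psi\|\le\frac14\|H_T\psi\|+C\|\psi\|$. For small $T$ this follows from the first of these bounds. For the remaining $T$ it holds because $\operatorname{div}X$ is bounded and $w^{1/2}|X|\le1/16$.

If $B$ is symmetric, $A>0$ and $\|Bu\|\le\|Au\|$, then interpolation gives $|\langle u,Bu\rangle|\le\langle u,Au\rangle$. Apply this to the form

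$$
b_T[\eta]=\langle F_T\eta,B[X]F_T\eta\rangle,\qquad\text{for which}\qquad \partial_Tb_T[\eta]=\langle F_T\eta,B[\partial_TX]F_T\eta\rangle .
$$

The form extends to $\mathcal V$, and for some constant $c$

$$
|b_T|\le CTa_T,\qquad |b_T|\le\tfrac12a_T+c\|\cdot\|^2,\qquad |\partial_Tb_T|\le Ca_T .
$$

The energy $E_T=a_T-b_T+c\|\cdot\|^2$ then satisfies $\frac12a_T\le E_T\le Ca_T$ and $a_T\le(1+CT)E_T$. With Eq. (22) we obtain

$$
-\partial_TE_T\le\Big(\frac7{3T}+C\Big)E_T . \tag{23}
$$

In comoving coordinates the Schrödinger equation reads

$$
i\langle\xi,\partial_T\eta\rangle=(a_T-b_T)(\xi,\eta)\qquad\text{for all }\xi\in\mathcal V. \tag{24}
$$

We solve it backward from $\eta(T_1)=u\in\mathcal V$ by Galerkin's method. Take increasing finite dimensional subspaces of $C_c^\infty(R_{T_1})$ whose union is dense in $\mathcal V$, and final data converging to $u$ in $\mathcal V$. The finite dimensional solutions $\eta_k$ conserve the norm and satisfy $\frac d{dT}E_T[\eta_k]=(\partial_TE_T)[\eta_k]$. By Eq. (23),

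$$
a_T[\eta_k(T)]\le CT^{-7/3}a_{T_1}[\eta_k(T_1)].
$$

A weak-$*$ limit $\eta$ solves Eq. (24), is weakly continuous in $\mathcal V$, and obeys the same bound. On each interval $[S,T_1]$ it lies in $L^\infty(\mathcal V)$, and its derivative lies in $L^\infty(\mathcal V')$.

The product rule holds for the inner product of two curves in this class [18]. So the inner product of two solutions of Eq. (24) is constant. In particular $\|\eta(S)\|=\|u\|$.

For $u'\in D(H_S)$, the curve $F_T^{-1}W(T,S)u'$ is another solution in this class. It is bounded in $\mathcal V$ by Eqs. (15) and (21), and Eq. (24) follows by pairing Eq. (12) with $F_T\xi$ for $\xi\in C_c^\infty(R_{T_1})$. Therefore

$$
W(T_1,S)^*u=F_S\,\eta(S).
$$

The adjoint of the isometry $W(T_1,S)$ thus preserves the norm of $u$, so $u$ lies in its range. Since $\mathcal V$ is dense, $W(T_1,S)$ is onto. The bound on $\eta$ is Eq. (17).

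### B. The limit $S\to0$

For a state on the slice $T$, the expectation value of $\mu G_T(\mu)=\mu/(L_T+\mu)$ is a smoothed probability that $L_T$ is less than $\mu$. We show that it changes slowly when $\mu$ is large. For $0\le S\le T$, $\mu>0$ and $u\in D(L_S^{1/5})$,

$$
\langle W(T,S)u,\ \mu G_T(\mu)\,W(T,S)u\rangle-\langle u,\mu G_S(\mu)u\rangle\le2(T^2-S^2)\,\mu^{-1/15}\,\|L_S^{1/5}u\|^2 . \tag{25}
$$

To see this, use the approximation (13). The expectation value of $\mu G_{t_j}(\mu)$ is unchanged during the $j$th step. It jumps at the next node by an amount to which Eq. (10) applies, with $\epsilon_j=t_{j+1}^2-t_j^2$. For $\lambda>0$,

$$
\frac{\lambda}{\lambda+\mu}\le\lambda^{1/5}\mu^{-1/5},\qquad \frac{\lambda^{1/3}}{\lambda+\mu}\le\lambda^{1/5}\mu^{-13/15}.
$$

So the jump is at most

$$
2\epsilon_j\,\mu^{-1/15}\,\|L_{t_{j+1}}^{1/5}\psi_{\mathcal P}(t_{j+1})\|^2+C_\mu\epsilon_j^2\|u\|^2 .
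$$

The norm in the first term is at most $\|L_S^{1/5}u\|$, as in the proof of Theorem 2. Summing over $j$ and letting $|\mathcal P|\to0$ proves Eq. (25).

Now take a unit vector $u\in\mathcal V$, and set $s_j=2^{-j}T_1$ and $u_j=W(T_1,s_j)^{-1}u$. Hölder's inequality and Eq. (17) give

$$
\|L_{s_j}^{1/5}u_j\|^2\le\|L_{s_j}^{1/4}u_j\|^{8/5}\le C_u\,s_j^{-28/15}.
$$

Apply Eq. (25) to each interval $[s_j,s_{j-1}]$. Because $28/15<2$, the errors are bounded by the convergent series $\sum s_j^{2/15}$. Hence, uniformly in $j$,

$$
\langle u_j,\mu G_{s_j}(\mu)u_j\rangle\ge\langle u,\mu G_{T_1}(\mu)u\rangle-C_u\,\mu^{-1/15}. \tag{26}
$$

Let $u_*=W(T_1,0)^*u$. For $u'\in\mathcal H_0$ we have $W(s_j,0)u'\to u'$ and $\langle W(s_j,0)u',u_j\rangle=\langle u',u_*\rangle$. Thus $\Pi_0u_j$ converges weakly to $u_*$.

By Eq. (11), $G_{s_j}(\mu)$ converges in norm to the compact operator $G_0(\mu)=\Pi_0G_0(\mu)\Pi_0$. The left side of Eq. (26) therefore tends to $\langle u_*,\mu G_0(\mu)u_*\rangle$, which is at most $\|u_*\|^2$. As $\mu\to\infty$, the right side of Eq. (26) tends to $1$.

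We conclude that $\|W(T_1,0)^*u\|=\|u\|$. So the closed range of $W(T_1,0)$ contains the dense set $\mathcal V$, and Theorem 3 is proved. ∎

The evolving observables sought in [1] now exist. For any self-adjoint operator $O$ on $\mathcal H_T$,

$$
\hat O(T)=W(0,T)\,O\,W(T,0)
$$

is self-adjoint on the maximal slice Hilbert space. For example, $\hat V(T)$ has the discrete spectrum of Theorem 1. The joint spectrum of the two anisotropies $\hat\beta^\pm(T)$ is the closure of $R_T$.

## 6. The sum over histories

Let $|k,\tau\rangle$, $k=1,2,\dots$, be an orthonormal basis of eigenstates of $\hat V_\tau$, with eigenvalues $v_k(\tau)$. For arbitrary real $S$ and $T$, divide the path from $S$ to $T$ into $N$ steps of signed length $\delta_j$. If the path crosses $0$, take $0$ as a node. Let $\tau_j$ be the endpoint of the $j$th step that is nearer to $0$.

**Theorem 4.** *For $u\in\mathcal H_S$ and $u'\in\mathcal H_T$,*

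$$
\langle u',W(T,S)u\rangle=\lim_{\max|\delta_j|\to0}\ \lim_{K\to\infty}\sum_{k_1,\dots,k_N\le K}
\langle u'|k_N,\tau_N\rangle\prod_{j=1}^{N-1}\langle k_{j+1},\tau_{j+1}|k_j,\tau_j\rangle\ \langle k_1,\tau_1|u\rangle\ 
e^{-\frac{i}{2\hbar}\sum_j\delta_j\,v_{k_j}(\tau_j)^{2/3}} . \tag{27}
$$

*The corresponding operators converge strongly. The same holds for correlation functions with any finite number of bounded observables inserted at arbitrary times.*

*Proof.* The inner limit is the matrix element of the ordered product of the contractions $e^{-i\delta_jH_{\tau_j}}\Pi_{\tau_j}$. For motion away from $0$, this product converges strongly by Theorem 2.

For motion toward $0$ it is the adjoint of such a product, so it converges weakly to $W(T,S)$. By Theorem 3 the limit preserves norms. A weakly convergent family of contractions with a norm preserving limit converges strongly.

Finally, products of uniformly bounded, strongly convergent families converge strongly. This covers paths that cross $0$, and the insertion of observables. ∎

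Eq. (27) is a sum over histories of the discrete volume, of a kind also used in loop quantum cosmology [19]. The exponential supplies the term $-\int h\,dT$ of the action (4), and the overlaps play the role of $\int p\cdot d\beta$.

There is a formal comparison with gauge fixing. By Eq. (3), the Faddeev–Popov determinant for the gauge $T=\tau$ is $2e^{-2\alpha}p^2$. It cancels the Jacobian of $\delta(\mathcal C)\,\delta(T-\tau)$ in the integration over $\alpha$ and $p_\alpha$. What remains is the flat measure on $T^*R_\tau$ and the action (4). Theorem 4 gives one precise meaning to that expression.

## 7. The classical limit

Let $\Omega_T\subset T^*R_0$ be the open set of maximal slice data whose solution reaches the slice $T$ with $p\ne0$ throughout. Let $\kappa_T$ be the classical evolution on $\Omega_T$.

This set has full measure. Indeed, $N_1N_2N_3\to0$ at the singularities [11], so $T$ takes every real value on each solution. Also, the condition $p=0$ has codimension two in the constraint surface, so the solutions that meet it form a null set.

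For a smooth function $O$ of compact support in $T^*R_T$, let $\mathrm{Op}(O)$ be its Weyl quantization, multiplied on both sides by a cutoff in $C_c^\infty(R_T)$ equal to one near the projection of its support.

**Theorem 5.** *For fixed $T$ and $O\in C_c^\infty(\kappa_T(\Omega_T))$,*

$$
\big\|W(0,T)\,\mathrm{Op}(O)\,W(T,0)-\mathrm{Op}(O\circ\kappa_T)\big\|\le C\hbar\qquad(\hbar\to0).
$$

*Proof.* We follow the usual proof of Egorov's theorem [20], after showing that the boundary plays no role. Put $O_t=O\circ\kappa_T\circ\kappa_t^{-1}$, so that $\partial_tO_t+\{O_t,h\}=0$. For $t$ between $0$ and $T$, the supports lie in a compact subset of $\{w>0,\ p\neq0\}$. Let $M_t=\mathrm{Op}(O_t)$, with a cutoff depending smoothly on $t$. It suffices to prove, uniformly in $t$, that

$$
\|\partial_tM_t+i[H_t,M_t]\|\le C\hbar. \tag{28}
$$

The theorem then follows on differentiating $\langle\psi_1,M_t\psi_2\rangle$ along solutions with data in the dense set $D(H_0)$.

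Place a neighborhood of the support of the cutoff in a large torus. Extend $w$ from there to a smooth positive function on the torus, and let $L'$ be the resulting operator. Choose even functions $f_1,f_2\in C_c^\infty(\mathbb R\setminus0)$ such that $f_2=1$ near the values of $|p|/\sqrt w$ on $\operatorname{supp}O_t$, and $f_1(r)=|r|$ on $\operatorname{supp}f_2$. These choices can be made locally uniformly in $t$.

We have

$$
f_i(\hbar L_t^{1/2})=\frac1{2\pi}\int\hat f_i(r)\cos\big(\hbar rL_t^{1/2}\big)\,dr .
$$

By finite propagation speed, the wave operators of $L_t$ and $L'$ agree for short times on functions supported where the cutoff is. Since $\hat f_i$ decreases rapidly, $f_i(\hbar L_t^{1/2})$ and $f_i(\hbar L'^{\,1/2})$ agree on such functions up to $O(\hbar^\infty)$.

On the torus, $f_i(\hbar L'^{\,1/2})$ is a semiclassical pseudodifferential operator with principal symbol $f_i(|p|/\sqrt w)$, and $f_2(\hbar L'^{\,1/2})$ is microlocally the identity near $\operatorname{supp}O_t$ [20]. It follows that

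$$
\big(1-f_2(\hbar L_t^{1/2})\big)(1+\hbar^2L_t)M_t=O(\hbar^\infty).
$$

Because $\big||r|-f_1(r)\big|\le C(1+r^2)|1-f_2(r)|$, the spectral theorem now gives

$$
\hbar H_tM_t=\tfrac12f_1(\hbar L'^{\,1/2})M_t+O(\hbar^\infty).
$$

Taking adjoints gives the same statement with the factors reversed. The commutator formula for pseudodifferential operators yields $i[H_t,M_t]=\mathrm{Op}(\{O_t,h\})+O(\hbar)$. This proves Eq. (28). ∎

## 8. Conclusions

For vacuum Bianchi type IX, the maximal slice carries the whole quantum theory. With the scale invariant mean curvature as time, its Hilbert space evolves unitarily onto that of every other slice. The evolution is a convergent sum over histories of a discrete volume, and it has the correct classical limit. Every state recollapses, in the sense of Theorem 3 and Eq. (16). The argument uses the exact potential, channels included, and does not require a solution of the classical equations.

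These results concern one clock, together with the ordering and boundary condition of [1]. We have not shown equivalence with a Wheeler–DeWitt quantization. Nor have we shown convergence of the phase space integral in which each short time propagator is replaced by the exponential of the classical action. Both are natural questions for further study. It would also be useful to know whether a state with finite expected volume on some slice has finite expected volume on the maximal slice, which our estimates do not decide.
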